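\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title[Schr\"odinger type equations with singular lower order terms]{Schr\"odinger type equations with singular lower order terms: optimal conditions for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $n\ge2$, how singular the complex lower order terms of a Schr\"odinger type equation can be if the Cauchy problem is to be well posed in $L^2$. No smallness is assumed. For compactly supported coefficients in $H^{s,p}$ the exact conditions are $s>\frac{n-1}{p}$ for first order terms, $s\ge\frac{n-1}{2p}$ for bounded first order terms and, when $p>\frac{n+1}2$, $s\ge\frac{n-1}{2p}-1$ for potentials. All bounded first order coefficients of bounded variation are allowed if and only if $n\le3$. Under these conditions very weak solutions converge to a true solution, for every mollifier and every scale. On the other hand, we construct a bounded, compactly supported, time independent coefficient for which generic Gevrey data have no solution and the very weak solutions diverge.
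\end{abstract}
\maketitle

\section{Introduction}

A first order term with complex coefficients can amplify the solutions of a Schr\"odinger equation at a rate proportional to their frequency. Unless it is small it cannot be treated as a perturbation, and the usual ways of controlling it require regularity of the coefficients. In this paper we find out how much regularity is really needed. Let $n\ge2$ and $D=-i\partial$. We study the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
Su(t,x)=f(t,x),& t\in[0,T],\ x\in\R^n,\\
u(0,x)=g(x),& x\in\R^n,
\end{cases}
\end{equation}
for the operator
\begin{equation}\label{S}
S=D_t-a(t)\Delta+\sum_{l=1}^La_l(t)V_l,\qquad V_l=b_l(x)\cdot D_x+c_l(x),
\end{equation}
where $a$ is positive and all the other coefficients are complex. The closest earlier results are the following.

\begin{itemize}
\item For smooth coefficients, $L^2$ well-posedness forces the integrals of $\Im b$ along segments to be bounded \cite{Miz}; see \cite{Ich} for the $H^\infty$ analogue. The decay $|\Im b|\le C\langle x\rangle^{-\sigma}$, $\sigma>1$, is sufficient \cite{KB}; see also \cite{Doi}.

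\item Large coefficients of finite regularity arise from nonlinear equations. Bejenaru and Tataru \cite{BT} reach spaces of $H^s$ type with $s>n/2$, whose elements are continuous.

\item Small rough coefficients fall under Kato's theory of smooth perturbations \cite{Kato66}. For large magnetic potentials, Erdo\u gan, Goldberg and Schlag \cite{EGS} obtain high energy resolvent estimates from an angular decomposition and a gain of Volterra type; see also \cite{Gol}. Their high energy argument does not rest on self-adjointness, but it requires \emph{continuous} coefficients. They suggest that spaces of Stein--Tomas type would be needed to relax this assumption.

\item For \emph{self-adjoint} operators, bounded measurable short range magnetic potentials satisfy the same estimates \cite{Vod,MPS}. Resolvent estimates for singular potentials and $\delta$-shells are proved in \cite{IS,CG}. Propagators for distributional potentials on the line are constructed in \cite{Had}.
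\end{itemize}

Arias Junior, Ascanelli, Cappiello and Garetto \cite{AACG} consider operators of the form \eqref{S} with distributional coefficients. They mollify the coefficients at the scale $1/\log\log\log\log(1/\varepsilon)$ and show that the solutions $u_\varepsilon$ of the regularised problems grow at most like a power of $1/\varepsilon$. Such a net is called a very weak solution. They prove that it converges when the coefficients are smooth in $x$ and continuous in $t$. It remains to understand for which singular coefficients \eqref{CP} has a true solution, and whether the net converges to it.

We answer this question in the scale of Sobolev spaces in $x$, endpoints included. For compactly supported complex coefficients of any size, the problem is well posed for all coefficients in the class on the left if and only if the condition on the right holds:
\[
\renewcommand{\arraystretch}{1.35}
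\begin{array}{l|l}
b\in H^{s,p}& s>\frac{n-1}{p}\\
b\in H^{s,p}\cap L^\infty& s\ge\frac{n-1}{2p}\\
b\in BV\cap L^\infty& n\le3\\
c\in H^{s,p},\ p>\frac{n+1}{2}& s\ge\frac{n-1}{2p}-1
\end{array}
\]
Jumps across $C^1$ interfaces are allowed in every dimension, and the coefficients may also jump in time. In all the positive cases the very weak solutions converge to the true solution. The negative cases show that the theorem of \cite{KB} is false for bounded measurable coefficients, and that the estimates of \cite{Vod,MPS} are false without self-adjointness. The obstruction is invisible to geometric optics: an oscillating coefficient can reflect a wave back and forth in a thin tube and amplify it at each passage, as in a laser.

The results are stated in Section \ref{sec:main}. In Section \ref{sec:spaces} we introduce the function spaces, and in Section \ref{sec:lot} we estimate the lower order terms. Section \ref{sec:stat} solves the stationary problem at high energy. Well-posedness and convergence are proved in Section \ref{sec:proof}, and the counterexamples are constructed in Section \ref{sec:opt}.

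\section{Main results}\label{sec:main}

We write $\|\cdot\|$ for the $L^2$ norm and the associated operator norm, $\tau_yu=u(\cdot-y)$, and $H^{s,p}=\langle D\rangle^{-s}L^p(\R^n)$, always with $1<p<\infty$. An \emph{interface} is a finite, possibly empty, union of compact subsets of embedded $C^1$ hypersurfaces.

\begin{Def}\label{def:tame}
A function $\beta\in L^\infty(\R^n)$ is \emph{tame} if for every ball $B$, unit vector $e$ and $\eta>0$ there is an interface $\Sigma$ such that
\[
\limsup_{h\to0^+}\,h^{-\frac{n-1}2}\,\big|\{x\in B:\ \dist(x,\Sigma)>h,\ |\beta(x+he)-\beta(x)|>\eta\}\big|\le\eta .
\]
\end{Def}

Tame functions form a vector space. The next proposition is proved in Section \ref{sec:lot}.

\begin{Prop}\label{prop:tame}
A bounded function $\beta$ is tame in each of the following cases:
\begin{itemize}
\item[(i)] for each ball $B$ there is an interface $\Sigma$ such that $B\setminus\Sigma$ has finitely many components, on each of which $\beta$ is uniformly continuous;
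\item[(ii)] $\beta\in H^{s,p}$ with $s\ge\frac{n-1}{2p}$;
\item[(iii)] $\beta\in BV(\R^n)$ and $n\le3$.
\end{itemize}
\end{Prop}

\begin{Def}
Let $\mathcal T$ be the space of tame functions with $|\beta(x)|\le C\langle x\rangle^{-\sigma}$ for some $\sigma>1$.
\begin{itemize}
\item $\mathcal C_1$ is the linear span of $\mathcal T$ and of the compactly supported elements of the spaces $H^{s,p}$ with $s>\frac{n-1}p$.
\item $\mathcal C_0$ is the linear span of $L^\infty$, of the derivatives $\partial_j\beta$ with $\beta\in\mathcal T$, and of the compactly supported elements of the spaces $H^{s,p}$ with $s\ge\frac{n-1}{2p}-1$ and $s>\frac np-2$.
\end{itemize}
\end{Def}

\begin{Ex}
Let $\Omega$ be a bounded smooth domain and $\alpha\in C^1(\partial\Omega;\C)$. The $\delta$-shell $\alpha\,dS$ belongs to $\mathcal C_0$. Indeed it equals $1_\Omega\operatorname{div}G-\operatorname{div}(1_\Omega G)$ for any $C^1$ field $G$ with outer normal component $\alpha$.
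\end{Ex}

We shall see that $b\cdot D+c$ maps $H^1$ to $H^{-1}$ when $b\in\mathcal C_1^n$ and $c\in\mathcal C_0$. This gives a meaning to the equation in our main result.

\begin{Th}\label{th:main}
Let $n\ge2$ and assume that
\begin{itemize}
\item[(i)] $a\in BV([0,T];\R)$ and $a\ge C_a>0$;
\item[(ii)] $a_l\in BV([0,T];\C)$, $b_l\in\mathcal C_1^n$ and $c_l\in\mathcal C_0$ for $l=1,\dots,L$.
\end{itemize}
Then for all $g\in H^1$ and $f\in L^1(0,T;H^1)$ the problem \eqref{CP} has a unique solution $u\in L^\infty(0,T;H^1)\cap C([0,T];L^2)$, and
\begin{equation}\label{energy}
\|u(t)\|_{H^m}\le C\Big(\|g\|_{H^m}+\int_0^t\|f(t')\|_{H^m}\,dt'\Big),\qquad m=-1,0,1.
\end{equation}
In particular the solution map extends to a bounded map $L^2\times L^1(0,T;L^2)\to C([0,T];L^2)$.
\end{Th}

We now regularise the operator. Take any $\varphi\in\mathscr S(\R^n)$ with $\int\varphi=1$ and any scale $\omega=\omega(\varepsilon)\in(0,1]$ tending to $0$. Convolve $b_l$ and $c_l$ with $\omega^{-n}\varphi(\cdot/\omega)$. Replace $a$ and $a_l$ by functions $a_\varepsilon\ge C_a/2$ and $a_{l,\varepsilon}$ which are bounded in $BV$ and converge to them in $L^1(0,T)$, as the mollifications of $BV$ functions used in \cite{AACG} do. Call the resulting operator $S_\varepsilon$.

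\begin{Th}\label{th:conv}
Assume the hypotheses of Theorem \ref{th:main}. Then its conclusion holds for $S_\varepsilon$, with $C$ independent of $\varepsilon$. If $g_\varepsilon\to g$ in $L^2$ and $f_\varepsilon\to f$ in $L^1(0,T;L^2)$, then the solutions of $S_\varepsilon u_\varepsilon=f_\varepsilon$, $u_\varepsilon(0)=g_\varepsilon$ converge in $C([0,T];L^2)$ to the solution of \eqref{CP}.
\end{Th}

The conditions in $x$ are optimal already for $S=D_t+P$, where $P=-\Delta+V$ is independent of time and is defined as an m-sectorial operator with form domain $H^1$. To make the negative statement strong we use a very wide notion of solution. We call $u\in L^2((0,T)\times\R^n)$ a \emph{weak solution} with datum $g$ if, for every $\psi$ in the domain of $P^*$,
\begin{equation}\label{weak}
\langle u(t),\psi\rangle=\langle g,\psi\rangle-i\int_0^t\langle u(t'),P^*\psi\rangle\,dt'\quad\text{for a.e. }t.
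\end{equation}
For $0<\theta<1$ let $\mathcal G_\theta\subset H^\infty$ be the Gevrey space with norm $\|e^{\langle D\rangle^\theta}g\|$.

\begin{Th}\label{th:opt}
Let $n\ge2$. Let $V[\beta]$ stand either for the first order term $\beta D_1$ or for the potential $\frac12(D_1\beta)$.
\begin{itemize}
\item[(a)] In each of the two cases there is a bounded, compactly supported $\beta$, smooth outside a segment, such that $P=-\Delta+V[\beta]$ has eigenvalues $z_k$ with
\[
|z_k-\lambda_k^2-i\lambda_k|\le1,\qquad\lambda_k\to+\infty.
\]
Moreover $\beta\in H^{s,p}$ whenever $s<\frac{n-1}{2p}$, $\beta\in W^{1,1}$ if $n\ge4$, and
\begin{equation}\label{bigO}
|\{x:|\beta(x+y)-\beta(x)|>\eta\}|\le C(|y|/\eta)^{\frac{n-1}2},\qquad y\in\R^n,\ \eta>0.
\end{equation}
\item[(b)] For this $P$, each $\mathcal G_\theta$ contains a residual set of data $g$ which have no weak solution for any $T>0$. For these data and $f_\varepsilon=0$, the regularised solutions satisfy $\|u_\varepsilon\|_{L^2((0,T)\times\R^n)}\to\infty$, for every mollifier, every scale and all $g_\varepsilon\to g$ in $L^2$.
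\item[(c)] For each $p$ there is a compactly supported $\beta\in H^{\frac{n-1}p,p}\cap L^{n+1}$ such that $-i(-\Delta+\beta D_1)$ does not generate a strongly continuous semigroup on $L^2$.
\end{itemize}
\end{Th}

\begin{Rem}
If the conclusion of Theorem \ref{th:main} holds for $D_t+P$, the solution operators form a strongly continuous semigroup on $L^2$, and a Laplace transform shows that its generator is $-iP$. Thus Proposition \ref{prop:tame} and Theorems \ref{th:main} and \ref{th:opt} give the table in the Introduction. By \eqref{bigO}, mere finiteness of the upper limit in Definition \ref{def:tame} would not be enough. For potentials with $p\le\frac{n+1}2$ only the endpoint $s=\frac np-2$ is left undecided: below it, by scaling, an element of $H^{s,p}$ need not map $H^1$ to $H^{-1}$.
\end{Rem}

\begin{Rem}
We do not claim that the regularity in time is optimal, and we do not treat the distributions in $t$ allowed in \cite{AACG}. As in \cite{AACG}, and unlike in \cite{KB}, decay is imposed on the whole of $b_l$ and not only on its imaginary part.
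\end{Rem}

The proof of Theorem \ref{th:main} runs as follows. Our hypotheses imply that at high energy the lower order terms almost commute with cut-offs in the direction of propagation. The stationary equation then splits into $2n$ one-way equations. In each of them a conjugation by a bounded function of one variable makes the free resolvent as small as we wish. No derivative of the coefficients appears. The resulting estimate yields a group for frozen coefficients, and holomorphic dependence on the coupling constants allows us to pass to coefficients of bounded variation in time.

\section{Function spaces}\label{sec:spaces}

From now on $\lambda\ge1$, and the constants implicit in $\lesssim$ do not depend on $\lambda$. We put $R_0(z)=(-\Delta-z)^{-1}$ and recall two classical results.

The Stein--Tomas theorem \cite[Ch.~IX]{Stein} states that the Fourier extension operator maps $L^2(S^{n-1})$ to $L^{q_0}(\R^n)$, where $q_0=\frac{2(n+1)}{n-1}$. By scaling and polar coordinates,
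\begin{equation}\label{ST}
\|u\|_{L^{q_0}}\lesssim\lambda^{\frac{n-1}{2(n+1)}}d^{1/2}\|u\|\qquad\text{if }\supp\hat u\subset\{||\xi|-\lambda|\le d\},\quad d\lesssim\lambda.
\end{equation}
Kato's theorem (\cite{Kato66}, \cite[Theorem XIII.25]{RS}) states that, for a bounded operator $\Gamma$ on $L^2$ and $\gamma\ne0$,
\begin{equation}\label{Kato}
\int_\R\|\Gamma R_0(\tau+i\gamma)g\|^2d\tau\le C\,\sup_I\frac{\|\Gamma\,1_I(-\Delta)\|^2}{|I|}\,\|g\|^2,
\end{equation}
where $I$ runs over bounded intervals and $C$ is an absolute constant.

Let $0<\kappa<\frac12<\delta<1$. Later $\kappa$ and $\delta-\frac12$ will be taken small, depending on the coefficients. Set $\rho=\langle x\rangle^{-\delta}$ and
\[
w_\lambda(\xi)=\lambda+\big||\xi|^2-\lambda^2\big|,\qquad\mu_\lambda^2=\lambda^\kappa w_\lambda^{1-\kappa}+\lambda^{-\kappa}w_\lambda .
\]
We define $X=X_\lambda$ and $Y=Y_\lambda$ by the norms
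\[
\|u\|_X=\|\mu_\lambda(D)u\|,\qquad\|u\|_Y=\|\rho u\|_X,
\]
and denote by $X'$, $Y'$ their duals for the $L^2$ pairing. Spaces of this kind are used in \cite{HT,CG}. As sets, $H^1=X\subset Y$ and $Y'\subset X'=H^{-1}$. It is elementary that
\begin{gather}
\lambda+\lambda^{-1}|\xi|^2\lesssim\mu_\lambda^2\lesssim\lambda^{-\kappa}(\lambda^2+|\xi|^2),\label{mu1}\\
\mu_\lambda^2\le2A^{-\kappa}(w_\lambda+A\lambda),\qquad1\le A\le\lambda.\label{mu2}
\end{gather}
Since $|\xi|\le w_\lambda(\xi)$, the Leibniz rule gives $\|w_\lambda(D)(\phi u)\|\lesssim\|\phi\|_{C^2}\|w_\lambda(D)u\|$. By interpolation and duality, multiplication by $\phi$ has norm $\lesssim\|\phi\|_{C^2}$ on all four spaces. Consequently $\tau_y$ has norm $\lesssim\langle y\rangle$ on them, and $\theta(D/\lambda)=\int\check\theta(y)\tau_{y/\lambda}\,dy$ is uniformly bounded on them for $\theta\in C_c^\infty$.

For $\nu\in\{\pm e_1,\dots,\pm e_n\}$ let $U_\nu=\{\xi:\xi\cdot\nu>0,\ |\xi-(\xi\cdot\nu)\nu|<1\}$. These open sets cover the unit sphere. Fix a smooth partition of unity $1=\theta_0+\sum_\nu\theta_\nu$, with $\theta_\nu\in C_c^\infty(U_\nu)$ and $\theta_0=0$ near the sphere. Put $\Theta_\nu=\theta_\nu(D/\lambda)$ and $\Theta_0=\theta_0(D/\lambda)$. Then
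\begin{equation}\label{ell}
\big||\xi|^2-\lambda^2\big|\simeq\lambda^2+|\xi|^2\simeq\lambda^\kappa\mu_\lambda^2\qquad\text{on }\lambda\supp\theta_0 .
\end{equation}

\begin{Lemma}\label{lem:emb}
Let $p'$ be the exponent conjugate to $p$.
\begin{itemize}
\item[(a)] If $\frac{n+1}{2p}<1-\kappa$, then $\|u\|_{L^{2p'}}^2\lesssim\lambda^{\frac{n-1}{2p}-1}\|u\|_X^2$.
\item[(b)] If $n<r\le n+1$, then $\|Gu\|\lesssim\lambda^{\frac nr-1+\frac\kappa2}\|G\|_{L^r}\|u\|_X$.
\item[(c)] If $\frac1p<1-\kappa$ and $\supp\hat u\subset\lambda\supp\theta_{\pm e_j}$, then $\int|G||u|^2\lesssim\lambda^{-1}\|G\|_{L^p_{x_j}L^\infty}\|u\|_X^2$. Here the $L^\infty$ norm is taken in the other $n-1$ variables.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\|u\|_X=1$. Write $u=\sum_du_d+\sum_{k\ge1}u^k$. Here $d\lesssim\lambda$ is dyadic, $\hat u_d$ is the restriction of $\hat u$ to $\{|\xi|\le2\lambda,\ d\le1+||\xi|-\lambda|<2d\}$, and $\hat u^k$ is its restriction to $\{2^k\lambda<|\xi|\le2^{k+1}\lambda\}$. Then
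\[
\|u_d\|\le\lambda^{-\frac12}d^{-\frac{1-\kappa}2},\qquad\|u^k\|\lesssim\lambda^{\frac\kappa2}(2^k\lambda)^{-1}.
\]
Interpolation of \eqref{ST} with $L^2$ gives $\|u_d\|_{L^{2p'}}\lesssim\lambda^{\frac{n-1}{4p}}d^{\frac{n+1}{4p}}\|u_d\|$. Bernstein's inequality gives $\|u^k\|_{L^{2p'}}\lesssim(2^k\lambda)^{\frac n{2p}}\|u^k\|$. Summation proves (a).

For $q=\frac{2r}{r-2}\ge q_0$, \eqref{ST} and Bernstein's inequality give $\|u_d\|_{L^q}\lesssim\lambda^{\frac nr-\frac12}d^{\frac12}\|u_d\|$ and $\|u^k\|_{L^q}\lesssim(2^k\lambda)^{\frac nr}\|u^k\|$. Summation and H\"older's inequality prove (b).

In (c) we may take the direction $e_1$ and write $\xi=(\xi_1,\xi')$. On $\supp\hat u$ we have $\mu_\lambda^2\gtrsim\lambda\langle\xi_1-(\lambda^2-|\xi'|^2)^{1/2}\rangle^{1-\kappa}$. Apply the embedding $H^{\frac{1-\kappa}2}(\R)\subset L^{2p'}(\R)$ for each fixed $\xi'$, and then Minkowski's inequality. This gives $\|u\|_{L^{2p'}_{x_1}L^2}\lesssim\lambda^{-1/2}$, and H\"older's inequality concludes the proof.
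\end{proof}

The next lemma says that waves cannot concentrate within a few wavelengths of an interface.

\begin{Lemma}\label{lem:int}
Let $\Sigma$ be an interface, $K>0$ and $E_\lambda=\{x:\dist(x,\Sigma)\le K/\lambda\}$. Then $\lambda\|v\|^2_{L^2(E_\lambda)}\le o(1)\|v\|_X^2$ as $\lambda\to\infty$, uniformly in $v$.
\end{Lemma}

\begin{proof}
We may assume that $\Sigma$ lies in a single hypersurface. Fix $\eta\in(0,1)$ and define $d$ by $d^{\kappa-1}=\eta$. The part $\tilde v$ of $v$ with frequencies in $\{w_\lambda>d\lambda\}$ satisfies $\lambda\|\tilde v\|^2\le\eta\|v\|_X^2$, so we may discard it. With $\mathcal L=\lambda^{-1}(\Delta+\lambda^2)$ we then have $\|\mathcal Lv\|\le d\|v\|$, and $\|Dv\|\le2\lambda\|v\|$ for large $\lambda$.

Choose $r\le1/d$ so small that the part of $\Sigma$ in any ball of radius $2r$ lies, in suitable orthonormal coordinates, in a graph $x_1=\gamma(x')$ with Lipschitz constant $\eta^2$. Take a partition $\sum\chi_i^2=1$ subordinate to boundedly overlapping balls $B_i$ of radius $r$, with $|\partial^\alpha\chi_i|\le C_\alpha r^{-|\alpha|}$. Put $v_i=\chi_iv$ and $M_i=\|v_i\|^2+r^2\|\mathcal Lv_i\|^2$. For large $\lambda$ we have $\sum M_i\le C\|v\|^2$, where $C$ denotes constants depending only on $n$.

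In the coordinates attached to $B_i$, the set $E_\lambda\cap B_i$ lies in $\{|x_1-\gamma(x')|\le2K/\lambda\}$. For large $\lambda$ it therefore also lies in a slab of thickness $3\eta^2r$ orthogonal to the $x_1$ axis. Split $v_i=v_i'+v_i''$ according to whether $|\xi_1|\le\eta\lambda$ or not. Bernstein's inequality in $x_1$ gives
\[
\int_{E_\lambda\cap B_i}|v_i'|^2\le CK\eta\|v_i\|^2 .
\]
Where $|\xi_1|>\eta\lambda$, the symbol $\ell$ of $\mathcal L$ satisfies $|\partial_{\xi_1}\ell|\ge2\eta$. Hence $\int_{|\xi_1|>\eta\lambda}(1+r^2\ell^2)^{-1}d\xi_1\le C/(\eta r)$. By Cauchy--Schwarz and Plancherel, $\int|v_i''(x_1,x')|^2dx'\le CM_i/(\eta r)$ for every $x_1$. So the integral of $|v_i''|^2$ over the slab is at most $C\eta M_i$. Summing over $i$ we get $\|v\|^2_{L^2(E_\lambda)}\le C(K+1)\eta\|v\|^2$ for large $\lambda$. Since $\lambda\|v\|^2\le\|v\|_X^2$ and $\eta$ is arbitrary, the lemma follows.
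\end{proof}

\section{Estimates for the lower order terms}\label{sec:lot}

Let $\|\cdot\|_\lambda$ be the norm of operators from $Y_\lambda$ to $Y_\lambda'$. The following two properties are all that we shall use about the lower order terms.

\begin{Def}
An operator $V=b\cdot D+c$ is \emph{admissible} if
\begin{gather}
\sup_{\lambda\ge1}\big(\|V\|_\lambda+\lambda\|b\|_\lambda\big)<\infty,\label{A1}\\
\lim_{\lambda\to\infty}\|[\Theta_\nu,V]\|_\lambda=0\quad\text{for every }\nu.\label{A2}
\end{gather}
A family of operators is \emph{uniformly admissible} if both conditions hold uniformly.
\end{Def}

\begin{Prop}\label{prop:adm}
Let $b\in\mathcal C_1^n$ and $c\in\mathcal C_0$. If $\kappa$ and $\delta-\frac12$ are small enough, then $b\cdot D+c$ is the sum of an admissible operator and a bounded potential.
\end{Prop}

\begin{proof}
By linearity we can treat each kind of coefficient separately. We have
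\[
[\Theta_\nu,V]=\int\check\theta_\nu(y)\,(\tau_{y/\lambda}V\tau_{-y/\lambda}-V)\,\tau_{y/\lambda}\,dy .
\]
By dominated convergence, \eqref{A2} therefore follows from \eqref{A1} and
\begin{equation}\label{A3}
\|\tau_{y/\lambda}V\tau_{-y/\lambda}-V\|_\lambda\to0\quad\text{for each fixed }y\neq0.
\end{equation}
For a function $G$ put
\[
I_G(u,v)=\int|G|\,(|Du|+\lambda|u|)\,|v|\,dx,\qquad N_\lambda(G)=\sup_{\|u\|_X=\|v\|_X=1}I_G(u,v).
\]
Since $|D\rho|\lesssim\rho$, the operators $\beta D_j$ and $\lambda\beta$, and multiplication by $\partial_j\beta$, all have $\|\cdot\|_\lambda$ norm $\lesssim N_\lambda(\rho^{-2}\beta)$.

\smallskip
\emph{Step 1: $\beta\in\mathcal T$.} Take $2\delta<\sigma$. By \eqref{mu1},
\[
N_\lambda(G)\lesssim\lambda^{1/2}\|G\|_{X\to L^2}\lesssim\|G\|_{L^\infty}.
\]
This gives \eqref{A1} for $\beta D_j$ and for $\partial_j\beta$. For \eqref{A3} we show that $\lambda^{1/2}\|G_\lambda\|_{X\to L^2}\to0$, where $G_\lambda=\rho^{-2}(\tau_{y/\lambda}\beta-\beta)$. As $|G_\lambda|\lesssim\langle x\rangle^{2\delta-\sigma}$, it is enough to do so after restricting $G_\lambda$ to a ball $B$.

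Given $\eta$, apply Definition \ref{def:tame} with $he=-y/\lambda$. For large $\lambda$ the ball is covered by three sets. On the first, $|G_\lambda|\le C_B\eta$. The second is $\{\dist(x,\Sigma)\le|y|/\lambda\}$, which contributes $o(1)$ by Lemma \ref{lem:int}. The third, say $E$, has measure at most $2\eta(|y|/\lambda)^{\frac{n-1}2}$. Lemma \ref{lem:emb}(a) with $p=n+1$ gives
\[
\lambda\|v\|_{L^2(E)}^2\le\lambda|E|^{1/p}\|v\|^2_{L^{2p'}}\le C_y\,\eta^{1/p}\|v\|_X^2 .
\]
Letting $\lambda\to\infty$ and then $\eta\to0$ proves \eqref{A3}.

\smallskip
\emph{Step 2: the elliptic region.} Let $n<r\le n+1$ and $\kappa<1-n/r$. We claim that
\begin{equation}\label{Iell}
I_G(\Theta_0u,v)+I_G(u,\Theta_0v)\lesssim\|G\|_{L^r}\|u\|_X\|v\|_X .
\end{equation}
By \eqref{ell}, $\|D\Theta_0u\|+\lambda\|\Theta_0u\|\lesssim\lambda^{\kappa/2}\|u\|_X$. Together with Lemma \ref{lem:emb}(b), applied to $Gv$, this bounds the first term with the factor $\lambda^{\frac nr-1+\kappa}\le1$. In the second term we may now replace $u$ by $u^\flat=(1-\Theta_0)u$. Since $\|Du^\flat\|_X\lesssim\lambda\|u\|_X$ and $\|\Theta_0v\|\lesssim\lambda^{\frac\kappa2-1}\|v\|_X$, Lemma \ref{lem:emb}(b) applied to $GDu^\flat$ and $Gu^\flat$ gives the same factor.

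\smallskip
\emph{Step 3: $\beta\in H^{s,p}$ with $s>\frac{n-1}p$.} Let $G\in H^{s,p}$ be supported in a fixed ball. By Sobolev's embedding, $G\in L^r$ with $r=\min(np,n+1)>n$. Also $G\in L^p_{x_j}L^\infty$ for each $j$, by Bernstein's inequality in $n-1$ variables applied to the Littlewood--Paley pieces of $G$. Cauchy--Schwarz and Lemma \ref{lem:emb}(c) bound the terms $I_G(\Theta_\nu u,\Theta_{\nu'}v)$, and \eqref{Iell} bounds the others. Hence $N_\lambda(G)\lesssim\|G\|_{H^{s,p}}$ for small $\kappa$. This gives \eqref{A1} for $\beta D_j$. It also gives \eqref{A3}, because translations are continuous in $H^{s,p}$.

\smallskip
\emph{Step 4: $c\in H^{s,p}$.} By Sobolev's embedding we may assume that $p>\frac{n+1}2$ and $s=\alpha-1$, where $\alpha=\frac{n-1}{2p}<1$. For $c$ supported in a fixed ball we prove
\begin{equation}\label{cbound}
|\langle c,u\bar v\rangle|\lesssim\|c\|_{H^{\alpha-1,p}}\|u\|_X\|v\|_X .
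\end{equation}
Write $c=G_0+\sum\partial_jG_j$, with compactly supported $G_j\in H^{\alpha,p}$ whose norms are controlled by that of $c$. Then $G_j\in L^r$ with $r=\min(\frac{2np}{n+1},n+1)>n$. After an integration by parts, \eqref{Iell} bounds the terms containing $\Theta_0u$ or $\Theta_0v$. The remaining product $u^\flat\overline{v^\flat}$ has frequencies $\lesssim\lambda$. Its $H^{1-\alpha,p'}$ norm is thus $\lesssim\lambda^{1-\alpha}\|u^\flat\|_{L^{2p'}}\|v^\flat\|_{L^{2p'}}$, and Lemma \ref{lem:emb}(a) gives \eqref{cbound}.

For $c\in C_c^\infty$ we have $\|c\|_\lambda=O(1/\lambda)$. By \eqref{cbound} and density, $\|c\|_\lambda$ is bounded and tends to $0$ for every compactly supported $c\in H^{\alpha-1,p}$. This implies \eqref{A1} and \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
(i) Take the interface associated with a larger ball. If $\dist(x,\Sigma)>h$, then $x$ and $x+he$ lie in the same component. So the set in Definition \ref{def:tame} is empty for small $h$.

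(ii) The Littlewood--Paley pieces satisfy $\|\beta_j\|_{L^p}=o(2^{-js})$ and $\|\beta_j\|_{L^\infty}\le C$. Hence $\|\beta_j\|_{L^q}=o(2^{-jsp/q})$ for $q>\max(p,sp)$, and
\[
\|\tau_y\beta-\beta\|_{L^q}\le C\sum_j\min(1,2^j|y|)\|\beta_j\|_{L^q}=o(|y|^{sp/q}).
\]
Chebyshev's inequality gives the claim with $\Sigma=\emptyset$.

(iii) We may assume that $\beta$ is real. The jump part $\nabla^j\beta$ of its gradient is concentrated on countably many $C^1$ hypersurfaces \cite[Theorem 3.78]{AFP}. So there is an interface $\Sigma$ with $|\nabla^j\beta|(\R^n\setminus\Sigma)\le\eta^2$. For a line $\ell$ parallel to $e$, let $m_\ell$ be the variation measure of $\beta|_\ell$, restricted to $\ell\setminus\Sigma$. By the slicing theorem \cite[Theorem 3.108]{AFP}, the total mass of $m_\ell$ is integrable in $\ell$, and the mass of its atomic part has integral at most $\eta^2$.

Identify $\ell$ with $\R$. Almost every $x\in\ell$ in the set of Definition \ref{def:tame} satisfies $m_\ell([x,x+h])>\eta$. By Fubini's theorem,
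\[
|\{x:m_\ell([x,x+h])>\eta\}|\le\frac h\eta\,m_\ell\{x:m_\ell([x-h,x+h])>\eta\}.
\]
As $h\to0$ the last measure decreases to at most the atomic mass of $m_\ell$. Integrating in $\ell$, the set in Definition \ref{def:tame} has measure at most $h(\eta+o(1))$. This suffices, since $\frac{n-1}2\le1$.
\end{proof}

\section{Solving the stationary problem}\label{sec:stat}

In this section $z\notin\R$ and $\lambda=|z|^{1/2}$. Note that $||\xi|^2-\lambda^2|\le||\xi|^2-z|$. For a direction $\nu$ and a parameter $A\ge1$ we define the bounded function
\[
F(x)=A\,\psi(x\cdot\nu),\qquad\psi(r)=\int_0^r\langle r'\rangle^{-2\delta}dr' .
\]
Conjugation by $e^F$ takes the place of the Volterra gain in \cite{EGS}.

\begin{Lemma}\label{lem:conj}
Let $\theta\in C_c^\infty(U_\nu)$. There is $C$, independent of $A$, such that for $\Im z>0$ and $\lambda\ge\lambda(A)$
\[
\|e^{-F}\theta(D/\lambda)R_0(z)e^F\|_{Y'\to Y}\le CA^{-\kappa}.
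\]
For $\Im z<0$ the same holds with $-F$ in place of $F$.
\end{Lemma}

\begin{proof}
The second claim follows from the first by taking adjoints. We may take $\nu=e_1$. Put
\[
\phi_\pm(x_1)=\langle x_1\rangle^{-\delta}e^{\pm F},\qquad Q_\theta=\phi_-\,\theta(D/\lambda)R_0(z)\,\phi_+ .
\]
The function $\langle x_1\rangle^\delta\rho$ is bounded with its derivatives, so it suffices to estimate $Q_\theta$ from $X'$ to $X$.

We first prove that, for $\lambda\ge\lambda(A)$,
\begin{equation}\label{L2conj}
\|Q_\theta\|\le C/(A\lambda).
\end{equation}
Take the Fourier transform in $x'$, and let $k=(z-|\xi'|^2)^{1/2}$ with $\Re k>0$, $\Im k>0$. The symbol of $\theta(D/\lambda)R_0(z)$ is
\[
\frac{\theta(\xi/\lambda)}{\xi_1+k}\cdot\frac1{\xi_1-k}.
\]
On its support $|\xi_1+k|\ge\xi_1\gtrsim\lambda$. So the first factor has a convolution kernel in $x_1$ bounded by $C\langle\lambda x_1\rangle^{-3}$, uniformly in $\xi'$ and $z$. The second has kernel $i1_{x_1>0}e^{ikx_1}$. The kernel of the product is therefore bounded by $C\lambda^{-1}(1_{x_1>0}+\langle\lambda x_1\rangle^{-2})$. The second summand contributes $O_A(\lambda^{-2})$ to $\|Q_\theta\|$. The first leads to $C/\lambda$ times the operator with kernel
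\[
\psi'(r)^{1/2}\,e^{-A(\psi(r)-\psi(r'))}\,1_{r>r'}\,\psi'(r')^{1/2}.
\]
Taking $\psi$ as a new variable, we see that this operator has norm at most $1/A$. This proves \eqref{L2conj}.

Next,
\[
(-\Delta-z)Q_\theta=\phi_-\theta(D/\lambda)\phi_+-\frac{\phi_-''}{\phi_-}Q_\theta-2i\lambda\frac{\phi_-'}{\phi_-}Q_{\xi_1\theta}.
\]
The first term on the right is $\phi_-\phi_+\theta(D/\lambda)+O_A(1/\lambda)$, and $\phi_-\phi_+\le1$. Also $|\phi_\pm'/\phi_\pm|\le CA$ and $|\phi_\pm''/\phi_\pm|\le CA^2$. By \eqref{L2conj} for $\theta$ and for $\xi_1\theta$, the right-hand side has norm at most $C$ when $\lambda\ge\lambda(A)$. Thus $\|MQ_\theta\|\le C$, where $M=w_\lambda(D)+A\lambda$. The same computation for $(-\Delta-\bar z)Q_\theta^*$ gives $\|MQ_\theta^*\|\le C$. By interpolation $\|M^{1/2}Q_\theta M^{1/2}\|\le C$, and \eqref{mu2} concludes the proof.
\end{proof}

By \eqref{ell} and Lemma \ref{lem:conj} with $A=1$, for large $\lambda$ we have
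\begin{equation}\label{free}
\|\Theta_0R_0(z)\|_{Y'\to Y}\lesssim\lambda^{-\kappa},\qquad\|R_0(z)\|_{Y'\to Y}\lesssim1 .
\end{equation}

\begin{Prop}\label{prop:res}
Let $V$ range over a uniformly admissible family and let $P=-\Delta+V$. There are $\lambda_0$ and $C$ such that $P-z:H^1\to H^{-1}$ is invertible for $z\notin\R$, $|z|\ge\lambda_0^2$. Its inverse $R(z)$ satisfies
\[
\|R(z)\|_{Y'\to Y}\le C,\qquad R(z)=R_0(z)-R_0(z)\mathcal K(z)R_0(z),\qquad\|\mathcal K(z)\|_\lambda\le C .
\]
\end{Prop}

\begin{proof}
Let $\Im z>0$; in the other case change the sign of $F$. Suppose that $u\in H^1$ and $(P-z)u=f\in Y'$, so that $u=R_0(z)(f-Vu)$. Fix $\nu$, and take $\theta\in C_c^\infty(U_\nu)$ equal to $1$ on $\supp\theta_\nu$. Then $v=e^{-F}\Theta_\nu u$ satisfies
\[
v=\big(e^{-F}\theta(D/\lambda)R_0(z)e^F\big)\Big\{e^{-F}\big(\Theta_\nu f-[\Theta_\nu,V]u\big)-(V+b\cdot DF)v\Big\}.
\]
By \eqref{A1}, $\|V+b\cdot DF\|_\lambda\le C(1+A/\lambda)$. In view of Lemma \ref{lem:conj} we can fix $A$ so large that, for large $\lambda$, the term containing $v$ on the right has norm at most $\frac12\|v\|_Y$. Then \eqref{A2} gives
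\[
\|\Theta_\nu u\|_Y\le C\|f\|_{Y'}+o(1)\|u\|_Y .
\]
By \eqref{free} the same holds for $\Theta_0u$. Adding these estimates we obtain
\begin{equation}\label{apriori}
\|u\|_Y\le C\|(P-z)u\|_{Y'},\qquad\lambda\ge\lambda_0 .
\end{equation}
This holds uniformly for the operators $tV$, $0\le t\le1$. Applied to $u=R_0(z)h$, it yields $\|h\|_{Y'}\le C\|(1+tVR_0(z))h\|_{Y'}$. By the method of continuity, $1+VR_0(z)$ is invertible on $Y'$, with uniformly bounded inverse. Put $\mathcal K(z)=(1+VR_0(z))^{-1}V$. Then $R_0-R_0\mathcal KR_0$ is a right inverse of $P-z$, and $P-z$ is injective by \eqref{apriori}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:conv}}\label{sec:proof}

\subsection{Time independent coefficients}
Let $P=-\Delta+V+c_\infty$, where $V$ ranges over a uniformly admissible family and $c_\infty$ over a bounded subset of $L^\infty$. Put $\Lambda_\lambda=(\lambda^2-\Delta)^{1/2}$. By \eqref{A1} and \eqref{mu1},
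\begin{equation}\label{form}
\|\Lambda_\lambda^{-1}(V+c_\infty)\Lambda_\lambda^{-1}\|\lesssim\lambda^{-\kappa}.
\end{equation}
Thus $P$ defines an m-sectorial operator in $L^2$ with form domain $H^1$.

\begin{Prop}\label{prop:group}
The operator $-iP$ generates a strongly continuous group on $H^m$ for $m=-1,0,1$, and $\|e^{-itP}\|_{H^m\to H^m}\le Ce^{\gamma|t|}$ with uniform $C$ and $\gamma$. For $g\in H^1$, the function $e^{-itP}g$ is of class $C^1$ in $H^{-1}$, with derivative $-iPe^{-itP}g=-ie^{-itP}Pg$.
\end{Prop}

\begin{proof}
\emph{Step 1: free smoothing.} For $z\notin\R$ and $\lambda=|z|^{1/2}\ge\lambda_0$, \eqref{free} gives
\begin{equation}\label{half}
\|R_0(z)f\|^2=\frac{|\Im\langle R_0(z)f,f\rangle|}{|\Im z|}\lesssim\frac{\|f\|_{Y_\lambda'}^2}{|\Im z|}.
\end{equation}
Let $\gamma=(\lambda_0+3)^2$. We claim that, along the lines $z=\tau\pm i\gamma$,
\begin{equation}\label{smooth}
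\int_\R\|R_0(z)g\|_{Y_\lambda}^2\,d\tau\le C\|g\|^2 .
\end{equation}
Let $j$ be the integer part of $\lambda$, and let $\Pi_j$ be the projection on the frequencies $||\xi|-j|\le2$. The norms of $Y_{\lambda'}$ and $Y_j$ are uniformly equivalent for $|\lambda'-j|\le3$. Let $I\subset[(j-2)^2,(j+2)^2]$ be an interval with centre $\tau_I$ and $|I|\le1$. By \eqref{half},
\[
\|1_I(-\Delta)f\|^2\le2|I|^2\|R_0(\tau_I+i|I|)f\|^2\lesssim|I|\,\|f\|^2_{Y_j'} .
\]
By additivity the resulting bound holds for longer intervals too. So \eqref{Kato}, with $\Gamma=\mu_j(D)\rho\Pi_j$, gives $\int\|R_0(z)\Pi_jg\|^2_{Y_j}d\tau\lesssim\|\Pi_jg\|^2$ for each fixed $j$. The sum over $j$ is $\lesssim\|g\|^2$.

It remains to treat $(1-\Pi_j)g$, which we estimate in $X_\lambda$. On its frequencies, $q=||\xi|^2-z|$ satisfies $q\ge|\xi|+\lambda$. Hence $w_\lambda\le2q$ and $q\gtrsim1+|\xi|+|\tau-|\xi|^2|$. Since also $\lambda^2\le|\xi|^2+q$,
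\[
\frac{\mu_\lambda^2}{q^2}\lesssim\lambda^\kappa q^{-1-\kappa}+\lambda^{-\kappa}q^{-1}\lesssim|\xi|^\kappa q^{-1-\kappa}+q^{-1-\kappa/2}+|z|^{-1-\kappa/2}.
\]
The integral in $\tau$ is bounded uniformly in $\xi$. This proves \eqref{smooth}.

\smallskip
\emph{Step 2: the group on $L^2$.} By the bounded perturbation theorem we may assume that $c_\infty=0$. For unit vectors $g,g'\in L^2$ consider
\[
\Phi(z)=\langle(R(z)-R_0(z))g,g'\rangle=-\langle\mathcal K(z)R_0(z)g,R_0(\bar z)g'\rangle .
\]
This function is holomorphic for $\Im z\ge\gamma$. It satisfies $|\Phi(z)|\le C/\Im z$ by the dual of \eqref{half}, and $\int|\Phi(\tau+i\gamma)|\,d\tau\le C$ by \eqref{smooth}. Therefore
\[
|\Phi^{(k)}(ir)|\le C\,k!\,(r-\gamma)^{-k-1},\qquad r>\gamma,\ k\ge0 .
\]
For $k=0$ this is the pointwise bound, and for $k\ge1$ it follows from Cauchy's formula on the line $\Im z=\gamma$. As $R^{(k)}=k!R^{k+1}$, we obtain $\|R(ir)^k\|\le C(r-\gamma)^{-k}$ for all $k\ge1$. The same holds at $-ir$. The Hille--Yosida theorem gives the group and its bound.

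\smallskip
\emph{Step 3: the group on $H^{\pm1}$.} By \eqref{form}, for large $\lambda$
\[
(P+\lambda^2)^{-1}-\Lambda_\lambda^{-2}=\Lambda_\lambda^{-1}\,O(\lambda^{-\kappa})\,\Lambda_\lambda^{-1}.
\]
Insert this, with $\lambda^2=\lambda_1^2+r$, in the formula
\[
J=(P+\lambda_1^2)^{-1/2}=\frac1\pi\int_0^\infty r^{-1/2}(P+\lambda_1^2+r)^{-1}dr .
\]
We find that $\Lambda_{\lambda_1}J-1$ and $J\Lambda_{\lambda_1}-1$ have norm at most
\[
C\int_0^\infty r^{-1/2}(\lambda_1^2+r)^{-\frac{1+\kappa}2}dr=C'\lambda_1^{-\kappa}.
\]
For large $\lambda_1$, $J$ is thus an isomorphism $L^2\to H^1$ and $H^{-1}\to L^2$, with uniform bounds. It commutes with the group, so it transfers the group to $H^{\pm1}$. The last assertion holds for $g$ in the domain $JH^1$ of $P$, and extends to $H^1$ by density.
\end{proof}

\subsection{Coefficients of bounded variation in time}
Fix $\kappa$ and $\delta$ so that Proposition \ref{prop:adm} applies to $V_1,\dots,V_L$. For $\zeta\in\C^L$ let $P_\zeta=-\Delta+\sum\zeta_lV_l$. Then
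\[
S=D_t+a(t)P_{\zeta(t)},\qquad\zeta_l(t)=a_l(t)/a(t),
\]
and $\zeta(t)$ has bounded variation. Proposition \ref{prop:group} holds uniformly for $\zeta$ in any ball. The resolvent of $P_\zeta$ is holomorphic in $\zeta$. By the formula $e^{-itP}=\lim_k(1+itP/k)^{-k}$ and Vitali's theorem, so are the matrix elements of $e^{-itP_\zeta}$. Cauchy's estimates then give, for $\zeta,\zeta'$ in a ball and $m=-1,0,1$,
\[
\|e^{-itP_\zeta}-e^{-itP_{\zeta'}}\|_{H^m\to H^m}\le C|\zeta-\zeta'|e^{\gamma|t|}.
\]
We can now use Kato's method of equivalent norms \cite{Kato70}. The norms $|g|_\zeta=\sup_{t\in\R}e^{-\gamma|t|}\|e^{-itP_\zeta}g\|_{H^m}$ are uniformly equivalent to the $H^m$ norm, and
\begin{equation}\label{norms}
|e^{-itP_\zeta}g|_\zeta\le e^{\gamma|t|}|g|_\zeta,\qquad|g|_\zeta\le(1+C|\zeta-\zeta'|)\,|g|_{\zeta'} .
\end{equation}

Approximate $(a,\zeta)$ in $L^1(0,T)$ by step functions with no larger supremum and variation. Let $S_k$ be the corresponding operators. Then $S_k-S\to0$ in the norm of operators from $L^\infty(0,T;H^1)$ to $L^1(0,T;H^{-1})$. The propagator $U_k(t,t')$ of $S_k$ is a finite product of groups. By \eqref{norms},
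\[
\|U_k(t,t')\|_{H^m\to H^m}\le C\exp\big(\gamma T\sup a+C\operatorname{Var}\zeta\big).
\]
Every $v\in L^\infty(0,T;H^1)\cap W^{1,1}(0,T;H^{-1})$ satisfies Duhamel's formula
\[
v(t)=U_k(t,0)v(0)+i\int_0^tU_k(t,t')S_kv(t')\,dt' .
\]
Letting $k\to\infty$ we get
\begin{equation}\label{uniq}
\sup_t\|v(t)\|_{H^{-1}}\le C\big(\|v(0)\|_{H^{-1}}+\|Sv\|_{L^1(0,T;H^{-1})}\big).
\end{equation}
A solution as in Theorem \ref{th:main} belongs to this class, by the equation. So it is unique.

For existence let $u_k(t)=U_k(t,0)g+i\int_0^tU_k(t,t')f(t')\,dt'$. These functions satisfy \eqref{energy} uniformly, and $Su_k=f+(S-S_k)u_k\to f$ in $L^1(0,T;H^{-1})$. By \eqref{uniq} they converge in $C([0,T];H^{-1})$. Being bounded in $H^1$, they converge in $C([0,T];L^2)$. The limit solves \eqref{CP} and satisfies \eqref{energy}. Theorem \ref{th:main} is proved.\qed

\subsection{Convergence of the very weak solutions}
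The regularisation of $V=b\cdot D+c$ is
\[
V_\varepsilon=\int\varphi(y)\,\tau_{\omega y}V\tau_{-\omega y}\,dy .
\]
Translations commute with $\Theta_\nu$, and $\tau_{\omega y}$ has norm $\lesssim\langle y\rangle$ on $Y$ and $Y'$. Hence the regularisations of an admissible operator are uniformly admissible. Those of a bounded potential are uniformly bounded. So the proof above gives \eqref{energy} and \eqref{uniq} for $S_\varepsilon$, uniformly in $\varepsilon$. The same formula shows that $V_\varepsilon\to V$ strongly, as operators from $H^1$ to $H^{-1}$.

By the uniform $L^2$ bound and density, it suffices to prove convergence when $g_\varepsilon=g\in H^1$ and $f_\varepsilon=f\in L^1(0,T;H^1)$. In this case $S_\varepsilon(u_\varepsilon-u)=(S-S_\varepsilon)u$, which tends to $0$ in $L^1(0,T;H^{-1})$ by dominated convergence. By \eqref{uniq}, $u_\varepsilon\to u$ in $C([0,T];H^{-1})$. The uniform $H^1$ bound upgrades this to $C([0,T];L^2)$. Theorem \ref{th:conv} is proved.\qed

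\section{Proof of Theorem \ref{th:opt}}\label{sec:opt}

We place two oscillating mirrors at the ends of a tube of radius $\lambda^{-1/2}$. Tubes of these proportions were used to produce eigenvalues in \cite{IJ,BC}, and an inductive superposition of complex potentials appears in \cite{Bog}. Finding a mode of a resonator by means of a trace is an idea from laser theory; see \cite{NM}.

For both meanings of $V[\beta]$, Sobolev's embedding gives
\begin{equation}\label{Ln1}
\|V[\beta]\|_{H^1\to H^{-1}}\le C\|\beta\|_{L^{n+1}} .
\end{equation}
By approximation with test functions, $V[\beta]:H^1\to H^{-1}$ is compact for $\beta\in L^{n+1}$. So $-\Delta+V[\beta]$ is m-sectorial, and it depends continuously on $\beta\in L^{n+1}$ in the norm resolvent sense. Its non-real spectrum consists of isolated eigenvalues of finite multiplicity, which are stable under small changes of $\beta$.

\subsection{One resonator}
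Let $Q=\{(x_1,y)\in\R\times\R^{n-1}:|x_1|<2,\ |y|<1\}$. For $\varphi_\pm\in C_c^\infty(Q)$ and $y_*\in\R^{n-1}$ put
\[
\beta_\lambda(x)=e^{2i\lambda x_1}\varphi_+(x_1,y)+e^{-2i\lambda x_1}\varphi_-(x_1,y),\qquad y=\lambda^{1/2}(x'-y_*).
\]

\begin{Lemma}\label{lem:laser}
There are $\varphi_\pm$ and $C_0$ with the following property. Let $y_*\in\R^{n-1}$, and let $\beta^0\in C_c^\infty$ vanish near the line $\{x'=y_*\}$. Then for every large $\lambda$ there is $\zeta\in\C$, $|\zeta|\le C_0$, such that $z=\lambda^2+i\lambda$ is an eigenvalue of $-\Delta+V[\beta^0+\zeta\beta_\lambda]$.
\end{Lemma}

\begin{proof}
We pass to the variables $(x_1,y)$ by a unitary dilation. All errors $o(1)$ are in the operator norm on $L^2$, as $\lambda\to\infty$.

\smallskip
\emph{Step 1: the free resolvent on the tube.} Let $r(E)=(-\Delta_y-E)^{-1}$, and let $\chi$ be the indicator function of $\{|y|<1\}$. Then $\lambda R_0(z)$ is the Fourier multiplier in $x_1$ with symbol $r(i+(\lambda^2-\xi_1^2)/\lambda)$. By the trace lemma, the $L^2$ norm of $\widehat{\chi f}$ on any sphere centred at the origin is at most $C\|f\|$. Hence
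\[
\|r(i+E)\chi\|^2\le C\int_0^\infty\frac{d\varrho}{(\varrho^2-E)^2+1}\longrightarrow0\qquad\text{as }E\to\pm\infty .
\]
Put $\Gamma_\pm=r(i\mp2D_1)1_Q$. The symbols $r(i\mp2\xi_1)\chi$ are norm continuous, take compact values and vanish at infinity. As $Q$ is bounded in $x_1$, the operators $\Gamma_\pm$ are compact. We claim that, for $j=0,1$,
\begin{equation}\label{parax}
\lambda^{1-j}D_1^jR_0(z)1_Q=\sum_\pm(\pm1)^je^{\pm i\lambda x_1}\Gamma_\pm e^{\mp i\lambda x_1}+o(1).
\end{equation}
To see this, compare the symbols multiplied on the right by $\chi$. If $\xi_1=\pm\lambda+\eta$, then $(\lambda^2-\xi_1^2)/\lambda=\mp2\eta-\eta^2/\lambda$. So the difference of the symbols tends to $0$ uniformly on $||\xi_1|-\lambda|\le K$, for each $K$. On the complement, the arguments of $r$ have real parts of modulus at least $K$, so all the symbols are small when $K$ is large. The factor $\xi_1/\lambda$ is harmless: for $|\xi_1|\ge2\lambda$ the symbol of $\lambda R_0(z)$ has norm at most $2\lambda/\xi_1^2$. This proves \eqref{parax}.

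\smallskip
\emph{Step 2: removing $\beta^0$.} Let $R(z)$ be the resolvent of $-\Delta+V[\beta^0]$, given by Proposition \ref{prop:res}, and let
\[
K_\lambda=V[\beta_\lambda]R(z)1_Q .
\]
This operator is compact. If $K_\lambda f=\alpha f$ with $f\ne0$ and $\alpha\ne0$, then $f$ is supported in $Q$, and $R(z)f$ is an eigenfunction of $-\Delta+V[\beta^0-\alpha^{-1}\beta_\lambda]$ with eigenvalue $z$. So we need an eigenvalue of $K_\lambda$ whose modulus is bounded below independently of $\beta^0$ and $y_*$.

The function $\beta^0$ is supported where $|y|\gtrsim\lambda^{1/2}$. By \eqref{parax} and the compactness of $\Gamma_\pm$, we get $V[\beta^0]R_0(z)1_Q=o(1)$. By Proposition \ref{prop:res} and \eqref{mu1}, $V[\beta_\lambda]R(z)$ is uniformly bounded on the $L^2$ functions supported in $\supp\beta^0$. The resolvent identity and \eqref{parax} now give
\[
K_\lambda=V[\beta_\lambda]R_0(z)1_Q+o(1)=W_\lambda\Gamma J_\lambda+o(1).
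\]
Here $\Gamma=\operatorname{diag}(\Gamma_+,\Gamma_-)$ and $J_\lambda f=(e^{-i\lambda x_1}f,e^{i\lambda x_1}f)$, while
\[
W_\lambda(v_+,v_-)=(e^{2i\lambda x_1}\varphi_+\pm e^{-2i\lambda x_1}\varphi_-)(e^{i\lambda x_1}v_+\mp e^{-i\lambda x_1}v_-).
\]
In this formula and in the next one, the upper signs refer to the first order term and the lower signs to the potential. By the Riemann--Lebesgue lemma, $J_\lambda W_\lambda$ converges in the weak operator topology to
\[
B=\pm\begin{pmatrix}0&-\varphi_+\\ \varphi_-&0\end{pmatrix}.
\]

\smallskip
\emph{Step 3: the limit operator.} The convolution kernel of $r(i-2D_1)$ is
\[
G(x_1,y)=\tfrac i2\,1_{x_1>0}\,e^{-x_1/2}(2\pi ix_1)^{-\frac{n-1}2}e^{i|y|^2/(2x_1)},
\]
and that of $r(i+2D_1)$ is $G(-x_1,-y)$. Near $(2,0)$ the function $G$ is smooth and does not vanish. Choose non-zero $\varphi_\pm\ge0$ supported in small balls around $(\mp1,0)$, and a cut-off $\tilde\varphi$ supported near $(-1,0)$ and equal to $1$ on $\supp\varphi_+$. The operator $\varphi_+\Gamma_-\varphi_-\Gamma_+\tilde\varphi$ has a smooth, compactly supported kernel. So it is of trace class, with trace
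\[
\iint\varphi_+(Z)\varphi_-(Z')\,G(Z'-Z)^2\,dZ\,dZ' .
\]
This is not zero if the balls are small. By Lidskii's theorem the operator has a non-zero eigenvalue, and the eigenfunction is supported in $\supp\varphi_+$. Now $(B\Gamma)^2$ is diagonal, with first entry $-\varphi_+\Gamma_-\varphi_-\Gamma_+$. Hence the compact operator $B\Gamma$ has an eigenvalue $\alpha_0\ne0$, which depends only on $\varphi_\pm$.

\smallskip
\emph{Step 4: back to finite $\lambda$.} Factor $\Gamma=\Gamma_1\Gamma_2$ with both factors compact. Put $A_1=W_\lambda\Gamma_1$ and $A_2=\Gamma_2J_\lambda$. These are uniformly bounded, and $K_\lambda=A_1A_2+o(1)$. By compactness, $A_2A_1\to\Gamma_2B\Gamma_1$ in norm, and $\alpha_0$ is an eigenvalue of the limit.

Take a circle around $\alpha_0$, of radius less than $|\alpha_0|/2$, which avoids the spectrum of the limit. For large $\lambda$ the operator $A_2A_1$, and hence $A_1A_2$, has spectrum inside it. On the circle
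\[
(\alpha-A_1A_2)^{-1}=\alpha^{-1}\big(1+A_1(\alpha-A_2A_1)^{-1}A_2\big)
\]
is uniformly bounded. So the Riesz projection of $K_\lambda$ for this circle differs by $o(1)$ from the non-zero Riesz projection of $A_1A_2$. Therefore $K_\lambda$ has an eigenvalue inside the circle, and the lemma holds with $C_0=2/|\alpha_0|$.
\end{proof}

\subsection{Proof of (a)}
Let $y_k=(2^{-k},0,\dots,0)\in\R^{n-1}$ and $\beta^{(0)}=0$. Given $\beta^{(k-1)}$, apply Lemma \ref{lem:laser} with $\beta^0=\beta^{(k-1)}$, $y_*=y_k$ and a large $\lambda=\lambda_k$. Put $\beta^{(k)}=\beta^{(k-1)}+\zeta_k\beta_{\lambda_k}$. By stability there is $\epsilon_k>0$ such that $-\Delta+V[\beta]$ has an eigenvalue within distance $1$ of $\lambda_k^2+i\lambda_k$ whenever $\|\beta-\beta^{(k)}\|_{L^{n+1}}\le\epsilon_k$. We choose each $\lambda_k$ so large that
\[
\lambda_k\ge2\lambda_{k-1},\qquad\lambda_k^{-1/2}\le2^{-k-2},\qquad C_0\|\beta_{\lambda_k}\|_{L^{n+1}}\le2^{-k}\min_{j<k}\epsilon_j .
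\]
The second condition keeps the tubes disjoint and away from the later lines, so the induction can continue. The function $\beta=\sum_k\zeta_k\beta_{\lambda_k}$ is bounded, compactly supported and smooth outside $[-2,2]\times\{0\}$. By the third condition it has the required eigenvalues.

The support of $\beta_\lambda$ has measure $\lesssim\lambda^{-\frac{n-1}2}$, and each derivative costs at most a factor $C\lambda$. So
\[
\|\beta_\lambda\|_{H^{s,p}}\lesssim\lambda^{s-\frac{n-1}{2p}}\quad(s\ge0),\qquad\|\beta_\lambda\|_{W^{1,1}}\lesssim\lambda^{\frac{3-n}2},
\]
which gives the stated regularity. Finally, the terms with $\lambda_k\le\Lambda$ add up to a function with Lipschitz constant $C\Lambda$. The others are supported in a set of measure $\lesssim\Lambda^{-\frac{n-1}2}$. Taking $\Lambda=\eta/(C|y|)$ gives \eqref{bigO}.\qed

\subsection{Proof of (b)}
Let $P^*\psi_k=\bar z_k\psi_k$ with $\|\psi_k\|=1$. If $u$ is a weak solution, \eqref{weak} gives $\langle u(t),\psi_k\rangle=e^{-iz_kt}\langle g,\psi_k\rangle$. Since $u$ is square integrable,
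\begin{equation}\label{nec}
\sup_ke^{\lambda_kT/2}|\langle g,\psi_k\rangle|<\infty .
\end{equation}
As $\beta$ is bounded, $\|D\psi_k\|^2\le|z_k|+C\|D\psi_k\|$. So at least half of the mass of $\hat\psi_k$ lies in a ball $|\xi|\le C\lambda_k$. The functional $\langle\cdot,\psi_k\rangle$ therefore has norm at least $\frac12e^{-C\lambda_k^\theta}$ on $\mathcal G_\theta$. By the Banach--Steinhaus theorem there is a residual set of $g$ for which \eqref{nec} fails for all $T=1/j$, and hence for all $T>0$.

Fix such a $g$. Suppose that $u_\varepsilon$ is bounded in $L^2((0,T)\times\R^n)$ along a sequence $\varepsilon\to0$, and let $u$ be a weak limit. The mollifications of $\beta$ converge in $L^{n+1}$. Let $P_\varepsilon$ be the corresponding operators and let $\lambda_1$ be large. For $\psi$ in the domain of $P^*$ put $\psi_\varepsilon=(P_\varepsilon^*+\lambda_1^2)^{-1}(P^*+\lambda_1^2)\psi$. By \eqref{Ln1}, $\psi_\varepsilon\to\psi$ and $P_\varepsilon^*\psi_\varepsilon\to P^*\psi$ in $L^2$. We can thus pass to the limit in \eqref{weak}, written for $u_\varepsilon$ and $\psi_\varepsilon$. This shows that $u$ is a weak solution, a contradiction.\qed

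\subsection{Proof of (c)}
Let $\mathcal Z$ be the closure in $H^{\frac{n-1}p,p}\cap L^{n+1}$ of the test functions supported in the unit ball. Let $\mathcal Z_N$ be the set of $\beta\in\mathcal Z$ for which $P=-\Delta+\beta D_1$ gives a strongly continuous semigroup with $\|e^{-itP}\|\le Ne^{Nt}$. By norm resolvent continuity and the Hille--Yosida theorem, $\mathcal Z_N$ is closed. By Baire's theorem it is enough to show that it has empty interior.

We use Mizohata's argument \cite{Miz}. Let $\beta\in\mathcal Z_N$ be smooth, and let $v(\tau,x)$ solve $\partial_\tau v+2\partial_1v+i\beta v=0$ with $v(0)\in C_c^\infty$. Then $u=e^{i\lambda x_1-i\lambda^2t}v(\lambda t,x)$ satisfies $\|(D_t+P)u(t)\|=O(1)$ for $0\le t\le2/\lambda$. Duhamel's formula and the limit $\lambda\to\infty$ give $\|v(2)\|\le N\|v(0)\|$. Concentrating $v(0)$ at the point $(-2,0)$, we obtain
\[
\frac12\int_\R\Im\beta(x_1,0)\,dx_1\le\log N .
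\]
If $\mathcal Z_N$ contained a ball, the functional $\beta\mapsto\int\beta(x_1,0)\,dx_1$ would thus be bounded, for the norm of $\mathcal Z$, on the test functions supported in the unit ball. This is false. Indeed $H^{\frac{n-1}p,p}(\R^{n-1})$ embeds locally in $L^{n+1}$ but not in $L^\infty$. So there are test functions $h_j(x')$, bounded in this space and supported in a small ball, with $h_j(0)\to\infty$. It suffices to take $\beta=\phi(x_1)h_j(x')$, with a fixed bump function $\phi$.\qed

\end{document}
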